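\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\def\e{\boldsymbol{e}}

\begin{document}

\title{Euclidean Logarithms at Fr\'echet Means and the \\ Izeki--Nayatani Invariant of Cube Complexes and Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Fr\'echet mean lies in a top-dimensional stratum of the space of phylogenetic trees, the log map there is Euclidean and has mean zero. The Izeki--Nayatani invariant $\delta$ measures how far a $CAT(0)$ space is from having such a map at every Fr\'echet mean. Its value has been unknown for cube complexes, where the best bound was $1/2$, and for the building of $PGL_3(\mathbb{Q}_p)$. We first study the log map on a thickened orthant space, and deduce that $\delta=0$ for every complete $CAT(0)$ cube complex. Using cube complexes as comparison spaces, we then obtain the optimal bounds $5/9$, $3/4$ and $8/9$ for the three types of irreducible two-dimensional Euclidean building. Finally, we show that
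\[\delta=1-\frac{\pi^2}{9\arccos^2\left(\sqrt q/(q+1)\right)}\]
for every building of type $\tilde A_2$ of sufficiently large order $q$. For all $q$, this expression is a lower bound that exceeds the one found by Izeki and Nayatani.
\end{abstract}

\section{Introduction}

A Fr\'echet mean, or barycentre, of a probability measure $\mu$ on a metric space $(Y,d)$ is a minimiser of the Fr\'echet function
\[F(y)=\int_Y d(y,x)^2\,d\mu(x).\]
If $Y$ is a complete $CAT(0)$ space and $F$ is finite, there is exactly one such point $b$ (cf. \cite{St}). On a Hadamard manifold, it is the point at which the log map has mean zero. Barden, Le and Owen \cite{BLO} showed that the same holds in the space of phylogenetic trees of \cite{BHV}, provided that $b$ lies in a top-dimensional stratum. On a stratum of co-dimension one, the log map takes values in a book with three pages, and one coordinate of the equation is replaced by three triangle inequalities. Limits of log maps at more singular points are studied in \cite{BL} and \cite{MMT}.

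Three lengths that satisfy the triangle inequalities are the lengths of three plane vectors with sum zero. Thus, in co-dimension one, the log map still has a Euclidean substitute with mean zero. Izeki and Nayatani \cite{IN} introduced an invariant that measures the obstruction to finding such a substitute in general.

\begin{definition}
A Euclidean logarithm at $b\in Y$ is a map $\varphi$, from a subset of $Y$ to a Hilbert space, such that
\[\|\varphi(x)\|=d(b,x)\qquad\hbox{and}\qquad\|\varphi(x)-\varphi(y)\|\leqslant d(x,y).\]
It is centred, for $\mu$, if $\int\varphi\,d\mu=0$. For a finitely supported $\mu$ that is not a point mass, let
\[\delta(\mu)=\inf_\varphi\frac{\|\int\varphi\,d\mu\|^2}{\int\|\varphi\|^2\,d\mu},\]
where $\varphi$ ranges over the Euclidean logarithms at the Fr\'echet mean of $\mu$ that are defined on its support. The Izeki--Nayatani invariant $\delta(Y)$ is the supremum of $\delta(\mu)$ over all such $\mu$.
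\end{definition}

This invariant controls the non-linear spectral gap $\lambda_1(G,Y)$ of Wang \cite{Wa}. For a finite graph $G$ with ordinary spectral gap $\lambda_1(G)$,
\begin{equation}
(1-\delta(Y))\,\lambda_1(G)\leqslant\lambda_1(G,Y)\leqslant\lambda_1(G)
\label{eqn1}
\end{equation}
(cf. \cite{IN}, Proposition 6.3). It therefore governs fixed-point theorems proved by harmonic maps. For example, random groups in \.Zuk's triangular model have fixed points on all spaces with $\delta\leqslant\delta_0$, for any given $\delta_0<1/2$ \cite{IKN1}. For Gromov's graph model, $\delta_0<1$ suffices \cite{IKN2}. We refer to \cite{Pa} for the connection with superrigidity.

Computing $\delta$ has been a problem since its introduction (cf. \cite{FT}, \cite{To}). It is zero for Hadamard manifolds and trees \cite{IN}, and Kondo \cite{Ko} constructed spaces for which it is one. We know of no earlier exact value between these. For $CAT(0)$ cube complexes, which include tree space, Fujiwara and Toyoda \cite{FT} proved that $\delta\leqslant1/2$. For the building $Y_p$ of $PGL_3(\mathbb{Q}_p)$, it is shown in \cite{IN} that
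\begin{equation}
\delta(Y_p)\geqslant\frac{(\sqrt p-1)^2}{2(p-\sqrt p+1)}
\label{eqn2}
\end{equation}
and that $\delta(Y_2)\leqslant0.4122\ldots$, while \cite{IKN2} gives an upper bound less than one that is independent of $p$. The bound \eqref{eqn2} comes from the uniform measure on the vertices of a link, and is the natural candidate for the exact value.

In this paper, we determine $\delta$ for all complete $CAT(0)$ cube complexes, and for $Y_p$ when $p$ is sufficiently large. We also show that \eqref{eqn2} is never an equality. The starting point is the characterisation in \cite{BLO}: where the log map is Euclidean, it is centred at the Fr\'echet mean. We thicken an orthant space so that this reasoning applies at \textit{every} point, and then let the thickness tend to zero. For a building, we map its tangent cones into orthant spaces, where only inequalities like those of \cite{BLO} remain to be checked. The exact value of $\delta(Y_p)$ for small $p$ is not obtained.

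\vskip 6pt
Section 2 constructs the thickening and its log map, and section 3 applies this to cube complexes. Section 4 gives the optimal bound for two-dimensional complexes, and section 5 computes the invariant for buildings of type $\tilde A_2$. The last section describes the cases that remain.

\section{The log map on a thickened orthant space}

We first recall some facts about cones (cf. \cite{BH}). If $C$ is a $CAT(0)$ Euclidean cone, write $|x|$ for the distance from $x$ to the apex and $\langle x,y\rangle=|x||y|\cos\angle(x,y)$, where angles are at most $\pi$. Then $d(x,y)^2=|x|^2+|y|^2-2\langle x,y\rangle$, and $x\mapsto\langle x,y\rangle$ is $|y|$-Lipschitz. Expanding the Fr\'echet function shows that the apex is the Fr\'echet mean of $\mu$ if and only if
\begin{equation}
\int_C\langle x,y\rangle\,d\mu(x)\leqslant0\qquad\hbox{for all }y\in C.
\label{eqn3}
\end{equation}

Let $E$ be a set of axes, with unit vectors $\e_i$, and let $I$ be a set of pairs of distinct axes, called \textit{incompatible}. The corresponding \textit{orthant space} consists of the finitely supported $x\in[0,\infty)^E$ with $x_ix_j=0$ for all $\{i,j\}\in I$, and carries the length metric. We only use orthant spaces of finite dimension. Each is a cone and, by Gromov's link condition, a complete $CAT(0)$ cube complex. Examples are tree space, the real line, and a \textit{spider}, in which any two axes are incompatible. A product of orthant spaces is an orthant space.

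For a point $b$ of a $CAT(0)$ space $Y$, let $\gamma_x:[0,1]\to Y$ be the geodesic from $b$ to $x$. We say that $Y$ is \textit{conical} at $b$, with cone $C$, if a ball about $b$ is isometric to a ball about the apex of $C$, the centres corresponding. The log map is then $\log_b(x)=t^{-1}\gamma_x(t)\in C$, for small $t>0$. The following lemma is standard; its last assertion underlies Lemmas 3 and 5 of \cite{BLO}.

\begin{lemma}
Let $b$ be the Fr\'echet mean of a finitely supported measure $\mu$ on a complete $CAT(0)$ space $Y$. For $0<t\leqslant1$, $b$ is also the Fr\'echet mean of the image of $\mu$ under $x\mapsto\gamma_x(t)$. If $Y$ is conical at $b$, then $\log_b$ is $1$-Lipschitz, $|\log_b x|=d(b,x)$, and the apex is the Fr\'echet mean of the image of $\mu$ under $\log_b$.
\label{lem1}
\end{lemma}

\begin{proof}
Let $F_t$ be the Fr\'echet function of the first image measure. The triangle inequality and the convexity of the square give
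\[d(y,x)^2\leqslant t^{-1}d(y,\gamma_x(t))^2+(1-t)\,d(b,x)^2.\]
Hence $F(b)\leqslant F(y)\leqslant t^{-1}F_t(y)+(1-t)F(b)$, so that $F_t(y)\geqslant t^2F(b)=F_t(b)$. The log map is $1$-Lipschitz since
\begin{equation}
d(\gamma_x(t),\gamma_y(t))\leqslant t\,d(x,y).
\label{eqn4}
\end{equation}
For the last assertion, take $t$ small and note that a local minimum of a convex function on the cone is a global one.
\end{proof}

Now let $E$ be finite. For $\varepsilon\geqslant0$, define
\[\Omega_\varepsilon=\{x\in[0,1]^E\mid x_ix_j\leqslant\varepsilon\hbox{ for all }\{i,j\}\in I\},\]
and let $d_\varepsilon$ be its length metric. Then $\Omega_0$ is isometrically embedded in the orthant space, because truncating the coordinates at $1$ does not increase lengths.

Each $\Omega_\varepsilon$ is \textit{closed downwards}: decreasing a coordinate towards zero does not leave it. In particular, $d_\varepsilon(0,x)=|x|$. Passing through the coordinate-wise minimum of $x$ and $y$ shows, as in \cite{FT}, that $|x-y|\leqslant d_\varepsilon(x,y)\leqslant\sqrt2\,|x-y|$. Thus $\Omega_\varepsilon$ is a compact geodesic space.

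Curvature bounds for domains with boundary, and for sets closed under medians, are studied in \cite{ABB} and \cite{Bo}. The case that we need has a short direct proof.

\begin{lemma}
For $\varepsilon>0$, the space $(\Omega_\varepsilon,d_\varepsilon)$ is $CAT(0)$.
\label{lem2}
\end{lemma}

\begin{proof}
Let $\eta=1/N$, where $N>3/\varepsilon$ is an integer. Let $Q$ be the union of those cubes of the grid $\eta\mathbb{Z}^E$, of any dimension, that are contained in $\Omega_\varepsilon$. A point of $[0,1]^E$ lies in $Q$ if and only if rounding its coordinates up to multiples of $\eta$ gives a point of $\Omega_\varepsilon$. Hence $Q$ is closed downwards, and so is contractible.

Consider a set of edges of $Q$ at a vertex, in distinct coordinate directions. It spans a cube of $Q$ exactly when the top vertex of the corresponding grid cube lies in $\Omega_\varepsilon$. Each inequality defining $\Omega_\varepsilon$ involves at most two coordinates, so this holds whenever it holds for every pair of the edges. The links of $Q$ are therefore flag complexes, and its length metric $d_Q$ is $CAT(0)$ (cf. \cite{BH}, II.5).

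Put $\lambda=(1-3\eta/\varepsilon)^{1/2}$. For $x\in\Omega_\varepsilon$ and $\{i,j\}\in I$,
\[(\lambda x_i+\eta)(\lambda x_j+\eta)\leqslant\lambda^2\varepsilon+3\eta=\varepsilon.\]
Thus $\lambda\Omega_\varepsilon\subseteq Q\subseteq\Omega_\varepsilon$, which gives
\[d_Q(\lambda x,\lambda y)\leqslant d_\varepsilon(x,y)\leqslant d_Q(\lambda x,\lambda y)+2(1-\lambda)\sqrt{|E|}.\]
Letting $N\to\infty$, the $CAT(0)$ four-point condition passes to $d_\varepsilon$. A complete geodesic space satisfying that condition is $CAT(0)$ (cf. \cite{BH}, II.1.11 and II.3.9).
\end{proof}

Unlike $\Omega_0$, the thickened space is convex to first order at each of its points. As a result, its log map behaves as it does on a top-dimensional stratum.

\begin{lemma}
Let $\varepsilon>0$, and let $\mu$ be supported in a finite set $S\subset\Omega_\varepsilon$. Then there is a centred Euclidean logarithm $\varphi:S\to\R^E$ at the Fr\'echet mean $b$ of $\mu$.
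\label{lem3}
\end{lemma}

\begin{proof}
Suppose that $y=\sum_ka_kx^k$ is a convex combination of points of $\Omega_\varepsilon$ whose Euclidean distances are at most $s$. For $\{i,j\}\in I$,
\[y_iy_j=\sum_ka_kx^k_ix^k_j-\sum_ka_k(x^k_i-y_i)(x^k_j-y_j)\leqslant\varepsilon+s^2.\]
Hence $\theta y\in\Omega_\varepsilon$, where $\theta=(1+s^2/\varepsilon)^{-1/2}\geqslant1-s^2/(2\varepsilon)$. Applying this to the points of a segment $[x,z]$, and using the path $x,\theta x,\theta z,z$, we obtain
\begin{equation}
|x-z|\leqslant d_\varepsilon(x,z)\leqslant|x-z|+\varepsilon^{-1}\sqrt{|E|}\,|x-z|^2.
\label{eqn5}
\end{equation}

Choose a sequence $t\to0$ along which $(\gamma_x(t)-b)/t$ converges for every $x\in S$, and call the limit $\varphi(x)$. Then $|\varphi(x)|=d_\varepsilon(b,x)$ by \eqref{eqn5}. Also, $\varphi$ is $1$-Lipschitz by Lemma \ref{lem2} and \eqref{eqn4}.

Let $v=\int\varphi\,d\mu$. By the first paragraph, $\Omega_\varepsilon$ contains a point $y_t$ within $O(t^2)$ of the Euclidean mean of the $\gamma_x(t)$, so that $y_t=b+tv+o(t)$. Lemma \ref{lem1} and \eqref{eqn5} now give
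\[t^2\int|\varphi|^2d\mu\leqslant\int d_\varepsilon(y_t,\gamma_x(t))^2d\mu(x)=t^2\int|\varphi-v|^2d\mu+o(t^2).\]
Since $\int|\varphi-v|^2d\mu=\int|\varphi|^2d\mu-|v|^2$, it follows that $v=0$.
\end{proof}

\section{Fr\'echet means on a cube complex}

As $\varepsilon\to0$, the logarithms of Lemma \ref{lem3} remain bounded, and their limits are still centred. This leads to the following result, in which neither the dimension nor the local structure of the complex is restricted.

\begin{theorem}
Let $X$ be a complete $CAT(0)$ cube complex. Let $\mu$ be a Borel probability measure, concentrated on a separable subset of $X$, with finite Fr\'echet function. Then there is a centred Euclidean logarithm at the Fr\'echet mean of $\mu$, defined on all of $X$. In particular, $\delta(X)=0$.
\label{thm1}
\end{theorem}

\begin{proof}
Suppose first that $\mu$ is supported in a finite set $S\subset\Omega_0$ and that its Fr\'echet mean in $\Omega_0$ is the origin. Let $F_\varepsilon$ and $b_\varepsilon$ be its Fr\'echet function and Fr\'echet mean in $\Omega_\varepsilon$. Define $\rho$ by $\rho(x)_i=\max\{x_i-\sqrt\varepsilon,0\}$. This maps $\Omega_\varepsilon$ into $\Omega_0$, does not increase lengths, and moves each point by at most $\sqrt{\varepsilon|E|}$. Hence
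\[d_0(\rho(b_\varepsilon),x)\leqslant d_\varepsilon(b_\varepsilon,x)+\sqrt{\varepsilon|E|},\qquad x\in S,\]
so that
\[F_0(\rho(b_\varepsilon))\leqslant F_\varepsilon(b_\varepsilon)+o(1)\leqslant F_\varepsilon(0)+o(1)=F_0(0)+o(1).\]
By compactness and the uniqueness of the mean, $b_\varepsilon\to0$. Thus $d_\varepsilon(b_\varepsilon,x)\to|x|$ for $x\in S$, while $d_\varepsilon\leqslant d_0$ on $S$. Any subsequential limit of the maps given by Lemma \ref{lem3} is therefore a centred Euclidean logarithm on $S$ at the origin.

Next, let $\mu$ be supported in a finite subset $S$ of $X$. There is a finite convex subcomplex $X_0$ containing $S$ (cf. \cite{Le}, Appendix B). It contains the Fr\'echet mean $b$, since projection onto $X_0$ does not increase distances. The complex $X_0$ is conical at $b$, and its cone is an orthant space with finitely many axes. We may rescale so that $\log_b(S)\subset\Omega_0$. By Lemma \ref{lem1}, composing $\log_b$ with the map found above gives a centred Euclidean logarithm on $S$.

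For general $\mu$, take finitely supported $\mu_k$ converging to $\mu$ in the Wasserstein distance $W_1$. Their Fr\'echet means converge to that of $\mu$ (cf. \cite{St}, Theorem 6.3). For each finite $S$ containing the support of $\mu_k$, let $\varphi_{S,k}$ be a Euclidean logarithm on $S$ at the mean of $\mu_k$, centred for $\mu_k$. Choose an ultrafilter containing all tails of the directed set of pairs $(S,k)$. The $\varphi_{S,k}$ then define a map $\varphi$ from $X$ to the ultraproduct of their Hilbert spaces, and this is a Euclidean logarithm at the mean of $\mu$.

When $S$ also contains the support of $\mu_j$, we have $\|\int\varphi_{S,k}\,d\mu_j\|\leqslant W_1(\mu_j,\mu_k)$. Hence $\|\int\varphi\,d\mu_j\|\leqslant W_1(\mu_j,\mu)$, and so $\|\int\varphi\,d\mu\|\leqslant2W_1(\mu_j,\mu)$. The right side tends to zero as $j\to\infty$.
\end{proof}

The first part of the next corollary removes the factor $1/2$ in the corresponding result of \cite{FT}. The second applies in particular to tree space, whichever stratum contains the mean.

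\begin{corollary}
Let $X$ be a complete $CAT(0)$ cube complex with more than one point.
\begin{enumerate}
\item[$(a)$] For every finite connected graph $G$, $\lambda_1(G,X)=\lambda_1(G)$.
\item[$(b)$] Let $\mu$ have Fr\'echet mean $b$, and let $\varphi$ be as in Theorem $\ref{thm1}$. The sample Fr\'echet mean $\hat b_n$ of any $x_1,\cdots,x_n\in X$ satisfies
\[d(\hat b_n,b)\leqslant\Big\|\frac1n\sum_{i=1}^n\varphi(x_i)\Big\|.\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part $(a)$ follows from \eqref{eqn1}. For $(b)$, the variance inequality (cf. \cite{St}, Proposition 4.4) gives
\[d(\hat b_n,b)^2\leqslant\frac1n\sum_i\{d(x_i,b)^2-d(x_i,\hat b_n)^2\}.\]
With $z=\varphi(\hat b_n)$, the left side is $\|z\|^2$. The right side is at most $2\langle\frac1n\sum_i\varphi(x_i),z\rangle-\|z\|^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Thus, upper bounds on the norm of an average of \textit{iid} centred Hilbert-valued variables apply to $d(\hat b_n,b)$ for every $n$, with unchanged constants. Note also that the fixed-point theorem of \cite{IKN1} requires $\delta_0<1/2$, which the bound of \cite{FT} just fails to provide. It now applies to all isometric actions, cubical or not, on complete $CAT(0)$ cube complexes.

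\section{Fr\'echet means on a two-dimensional complex}

Let $G$ be a metric graph in which every cycle has length at least $2\pi$, and let $C(G)$ be its cone. Consider a measure $\mu$ on $C(G)$, other than a point mass, with masses $a_i$ at finitely many points $r_iu_i$, where $u_i\in G$. Assume that its Fr\'echet mean is the apex. Let $\nu$ be the probability measure on $G$ with masses proportional to $a_ir_i$ at the $u_i$. Then \eqref{eqn3} becomes
\begin{equation}
\int_G\cos\angle(u,y)\,d\nu(u)\leqslant0\qquad\hbox{for all }y\in G.
\label{eqn6}
\end{equation}

For a map $\sigma$ from $G$ to an orthant space $Z$, define
\[\beta(\sigma)=\sup_{y\in Z,\ |y|\leqslant1}\int_G\langle\sigma(u),y\rangle\,d\nu(u).\]
We shall use four immediate properties of $\beta$.
\begin{enumerate}
\item[(i)] If $Z$ is Euclidean, then $\beta(\sigma)=|\int\sigma\,d\nu|$.
\item[(ii)] If $Z$ is a spider and $W_j=\int\sigma_j\,d\nu$, then $\beta(\sigma)=\max\{0,\,2\max_jW_j-\sum_jW_j\}$.
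\item[(iii)] For a map into a product, $\beta(\sigma_1,\sigma_2)^2=\beta(\sigma_1)^2+\beta(\sigma_2)^2$.
\item[(iv)] $|\beta(\sigma)-\beta(\sigma')|\leqslant\int d(\sigma,\sigma')\,d\nu$.
\end{enumerate}
For a spider with three axes, the condition $\beta=0$ consists of the triangle inequalities of \cite{BLO}.

We call $\Phi:G\to Z$ a \textit{test map} if $|\Phi|\equiv1$ and $\Phi$ does not increase the lengths of paths. Theorem \ref{thm1} allows us to use test maps in place of Euclidean logarithms.

\begin{lemma}
For every test map $\Phi$, we have $\delta(\mu)\leqslant\beta(\Phi)^2$.
\label{lem4}
\end{lemma}

\begin{proof}
Write $\beta=\beta(\Phi)\leqslant1$. Enlarge $Z$ by one axis, with unit vector $\e$, that is incompatible with all the others. Consider the average of $\Phi_*\nu$ and the point mass at $\beta\e$. By \eqref{eqn3}, its Fr\'echet mean is the apex. Let $\varphi$ be the centred Euclidean logarithm given by Theorem \ref{thm1}. Then
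\[\Big\|\int\varphi\circ\Phi\,d\nu\Big\|=\|\varphi(\beta\e)\|=\beta.\]
The map $\varphi\circ\Phi$ takes values in the unit sphere and does not increase lengths, so it does not increase angles. Hence $ru\mapsto r\,\varphi(\Phi(u))$ is a Euclidean logarithm at the apex of $C(G)$. Its $\mu$-mean has norm $\beta\sum a_ir_i$, and $(\sum a_ir_i)^2\leqslant\sum a_ir_i^2$.
\end{proof}

For a lower bound, we follow \cite{IN} and \cite{Ko} in using a spectral gap, but spread the measure along the edges of $G$. The relation between eigenvalues in the proof is a discrete form of that in \cite{vB}.

\begin{lemma}
Suppose that $G$ is finite and connected, with all degrees at least two and all edges of length $\ell$. Let $\cos\psi$, where $0<\psi\leqslant\pi$, be the second largest eigenvalue of the transition operator $P$ of its simple random walk. If a complete $CAT(0)$ space $Y$ is conical at some point with cone $C(G)$, then $\delta(Y)\geqslant1-\ell^2/\psi^2$.
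\label{lem5}
\end{lemma}

\begin{proof}
By rescaling, it suffices to treat $Y=C(G)$. Let $G_N$ be obtained by dividing each edge into $N$ equal parts. Let $\mu_N$ be the stationary measure of the simple random walk on $G_N$, placed at distance one from the apex.

Fix $y\in G$. Since cycles have length at least $2\pi$ and there are no leaves, the number of points at distance $r$ from $y$ is non-decreasing for $0<r<\pi$. Comparing $r$ with $\pi-r$, we see that $\cos\angle(\cdot,y)$ has non-positive integral for normalised length measure. That measure is carried to $\mu_N$ by moving points at most $\ell/(2N)$. Hence the Fr\'echet function of $\mu_N$, at radius $r$, is at least $1+r^2-r\ell/N$. Its minimum $V_N$ is thus at least $1-\ell^2/(4N^2)$.

Suppose that the walk on $G_N$ has an eigenfunction $f$ with eigenvalue $\cos\omega$, where $0<N\omega<\psi$. At the $j$th division point of an edge $vw$, its value is
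\[\frac{f(v)\sin((N-j)\omega)+f(w)\sin(j\omega)}{\sin(N\omega)}.\]
So $f$ does not vanish identically on the vertices of $G$, and the eigenvalue equation there becomes $Pf=\cos(N\omega)f$. This contradicts the definition of $\psi$. The spectral gap of $G_N$ is therefore at least $1-\cos(\psi/N)$.

For any Euclidean logarithm $\varphi$ at the mean of $\mu_N$, the Poincar\'e inequality on $G_N$ now gives
\[V_N-\Big\|\int\varphi\,d\mu_N\Big\|^2\leqslant\frac{(\ell/N)^2}{2(1-\cos(\psi/N))}.\]
The result follows on dividing by $V_N$ and letting $N\to\infty$.
\end{proof}

The two lemmas give matching bounds. The extra constant coordinate used below also appears in the embeddings of \cite{IN}.

\begin{theorem}
Let $0<\ell\leqslant\pi/2$. Suppose that a complete $CAT(0)$ space $Y$ is conical at every point, each cone being that of a graph with edge lengths in $[\ell,\pi/2]$. Then
\[\delta(Y)\leqslant1-4\ell^2/\pi^2.\]
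For every $\ell$, this bound is the best possible.
\label{thm2}
\end{theorem}

\begin{proof}
By Lemma \ref{lem1}, we need only bound $\delta(\mu)$ for $\mu$ on $C(G)$ as above. Every cycle of $G$ has at least four edges. Let $\O(G)$ be the orthant space whose axes are the vertices of $G$, non-adjacent vertices being incompatible. Its unit sphere is $G$ with each edge stretched to length $\pi/2$. Let $\sigma^0:G\to\O(G)$ be the map that stretches each edge uniformly. It does not decrease angles, so \eqref{eqn6} gives
\begin{equation}
\beta(\sigma^0)=0.
\label{eqn7}
\end{equation}
With $\kappa=2\ell/\pi$, the map $(\sqrt{1-\kappa^2},\,\kappa\sigma^0)$ into $\R\times\O(G)$ is a test map with $\beta^2=1-\kappa^2$. Lemma \ref{lem4} gives the bound.

For each prime $p\equiv1\pmod4$, there are connected $(p+1)$-regular graphs of arbitrarily large girth with $\cos\psi\leqslant2\sqrt p/(p+1)$ \cite{LPS}. Give their edges length $\ell$ and take $Y=C(G)$. Away from the apex, the cones of $Y$ are products of a line with a spider, so $Y$ satisfies the hypothesis. Letting $p\to\infty$ in Lemma \ref{lem5} shows that the bound cannot be reduced.
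\end{proof}

Consider now a building of type $\tilde A_2$, $\tilde C_2$ or $\tilde G_2$, and put $m=3$, $4$ or $6$ respectively. The link of every point can be divided into edges of length $\pi/m$, and the link of a special vertex is a generalised $m$-gon. If the latter has order $(q,q)$, then $\cos\psi=2\sqrt q\cos(\pi/m)/(q+1)$ (cf. \cite{BCN}, section 6.5).

\begin{corollary}
Buildings of types $\tilde A_2$, $\tilde C_2$ and $\tilde G_2$ have $\delta$ at most $5/9$, $3/4$ and $8/9$ respectively. These values are attained by the buildings of $SL_3$, $Sp_4$ and $G_2$ over $\overline{\mathbb{F}}_p((t))$.
\label{cor2}
\end{corollary}

\begin{proof}
Theorem \ref{thm2} gives the bound $1-4/m^2$. In the three examples, the link of a special vertex contains a generalised $m$-gon of order $(q,q)$ for every power $q$ of $p$. The cone over this subpolygon is closed and convex in the cone over the link, so Fr\'echet means in the two cones agree. Now apply Lemma \ref{lem5} and let $q\to\infty$.
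\end{proof}

\section{Fr\'echet means on a building of type $\tilde A_2$}

In a building of type $\tilde A_2$ and order $q$, the link of each vertex is the incidence graph $G$ of a projective plane of order $q$, with edges of length $\pi/3$. The building $Y_p$ has order $p$. Throughout this section, we write
\[c=\frac{\sqrt q}{q+1},\qquad\psi=\arccos c,\qquad\Delta(s)=1-\frac{\pi^2}{9s^2},\]
and we keep the measures $\mu$ and $\nu$ of the previous section.

For a vertex $v$ of $G$, let $h_v$ be the function that is linear on each edge, equals one at $v$ and vanishes at the other vertices. Writing $w\sim v$ for adjacency, define
\[m_v=\int h_v\,d\nu,\qquad n_v=\sum_{w\sim v}m_w,\qquad D=\sum_vm_v^2.\]
Note that $\sum_vm_v=1$ and $D\leqslant\max_vm_v\leqslant\max_vn_v$.

Suppose that we are given unit vectors $\sigma_v$ in an orthant space, one for each vertex. Assume that, for each edge $vw$, the vectors $\sigma_v$ and $\sigma_w$ lie in a common convex Euclidean subcone and make an angle $s_{vw}\in(0,8/5]$. We \textit{interpolate} them along that edge at constant speed by
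\[\sigma=\frac{\sin(s_{vw}h_v)\,\sigma_v+\sin(s_{vw}h_w)\,\sigma_w}{\sin s_{vw}}.\]
The coefficient of $\sigma_v$ here lies between $h_v$ and $2h_v$. The next lemma shows that shortening all the edges at a vertex produces a gain proportional to the mass of that vertex.

\begin{lemma}
Let $3/2\leqslant s\leqslant8/5$ and $0\leqslant\tau_v\leqslant1/100$. Suppose that, for every edge $vw$,
\[\langle\sigma_v,\sigma_w\rangle\geqslant\cos s+10(\tau_v+\tau_w).\]
Then the interpolated map $\sigma$ satisfies
\[\delta(\mu)\leqslant\Delta(s)-\sum_v\tau_vm_v+\beta(\sigma)^2.\]
\label{lem6}
\end{lemma}

\begin{proof}
Put $\kappa=\pi/(3s)$ and $a=\sqrt{\Delta(s)}$, so that $0.65<\kappa<0.7<a<0.76$. Define
\[A=a-\sum_v\tau_vh_v,\qquad B=\sqrt{1-A^2},\qquad\Phi=(A,B\sigma).\]
On an edge $vw$, put $T=\tau_v+\tau_w\leqslant1/50$. Then $s_{vw}\leqslant s-10T$ and $\kappa^2\leqslant B^2\leqslant\kappa^2+2T$. With the edge parametrised by $[0,1]$, the squared speed of $\Phi$ is
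\begin{eqnarray*}
\frac{(A')^2}{B^2}+B^2s_{vw}^2&\leqslant&\frac{T^2}{\kappa^2}+(\kappa^2+2T)(s^2-10Ts)\\
&\leqslant&\frac{\pi^2}{9}+T\left(0.05+2s^2-10s\kappa^2\right).
\end{eqnarray*}
Since $2s^2\leqslant5.12$ and $10s\kappa^2>6.8$, this is at most $\pi^2/9$. Hence $\Phi$ is a test map.

Let $g=\sum_v\tau_vm_v\leqslant1/100$. Since $0\leqslant B-\kappa\leqslant2(a-A)$, properties (i), (iii) and (iv) give
\[\beta(\Phi)^2\leqslant(a-g)^2+(\kappa\beta(\sigma)+2g)^2\leqslant a^2-1.4g+9g^2+\beta(\sigma)^2.\]
The result follows from Lemma \ref{lem4}.
\end{proof}

We can now compute the invariant. If $\nu$ is well spread, a product of spiders gives precisely the required bound. If it is not, Lemma \ref{lem6} or a folding map gives a better one.

\begin{theorem}
Let $Y$ be a building of type $\tilde A_2$ of finite order $q\geqslant2$. Then
\[1-\frac{\pi^2}{9\arccos^2\left(\sqrt q/(q+1)\right)}\leqslant\delta(Y)\leqslant\frac59.\]
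There is an absolute constant $q_0$ such that the first inequality is an equality whenever $q\geqslant q_0$.
\label{thm3}
\end{theorem}

\begin{proof}
The inequalities follow from Lemma \ref{lem5} and Corollary \ref{cor2}. Away from the vertices, the cones of $Y$ are orthant spaces. By Lemma \ref{lem1} and Theorem \ref{thm1}, it therefore remains to show that $\delta(\mu)\leqslant\Delta(\psi)$ for $\mu$ on $C(G)$ with mean at the apex. We take $q$ large enough that $\psi\geqslant3/2$, and fix
\[K=700,\qquad\varepsilon_0=10^{-7},\qquad t_0=\varepsilon_0/400.\]
The four cases below cover all possibilities. In each we may interchange points and lines, by passing to the dual plane.

\vskip 6pt
$(a)$ \textit{All $n_v\leqslant\varepsilon_0$, and $D\leqslant1/(400q)$.} We may assume that $\sum_lm_l\geqslant1/2$, the sum being over lines. Let $Z$ be a product of spiders, one for each line $l$, where the spider of $l$ has an axis $\e_{p,l}$ for each point $p\in l$. This choice is modelled on the local quotients of Kohno's holonomy Lie algebra \cite{Kh}. For a point $p$ and a line $k$, put
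\[\sigma_p=\frac1{\sqrt{q+1}}\sum_{l\ni p}\e_{p,l},\qquad\sigma_k=\frac1{\sqrt{q^2+q}}\sum_{l\ne k}\e_{k\cap l,\,l}.\]
These are unit vectors. If $p\in k$, they lie in a common orthant and share $q$ axes, so that $\langle\sigma_p,\sigma_k\rangle=c$.

Let $m'_v\in[m_v,2m_v]$ be the integral of the coefficient of $\sigma_v$ in the interpolated map. The $(p,l)$-coordinate of $\sigma$ has integral $W_{p,l}/\sqrt{q^2+q}$, where
\[W_{p,l}=\sqrt q\,m'_p+\sum_{k\ni p,\ k\ne l}m'_k.\]
Since $\sqrt q\,m_p\leqslant1/20$ and $n_p\leqslant1/20$, we have $W_{p,l}\leqslant1/5$. Every other line meets $l$, so
\[\sum_{p\in l}W_{p,l}\geqslant\frac12-m_l>\frac25.\]
Properties (ii) and (iii) give $\beta(\sigma)=0$. Lemma \ref{lem6}, with $s=\psi$ and all $\tau_v=0$, then gives $\delta(\mu)\leqslant\Delta(\psi)$.

\vskip 6pt
$(b)$ \textit{All $n_v\leqslant\varepsilon_0$, and $D>1/(400q)$.} Regard points and lines as indicator functions on the set of points. Subtract their means and normalise, to obtain unit vectors $\chi_v$. Direct calculation shows that $\langle\chi_v,\chi_w\rangle$ is $c$ for an incident point and line, $-q^{-3/2}$ for a non-incident point and line, and $-1/(q^2+q)$ for two points or two lines. Treating points and lines separately, it follows that
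\begin{equation}
\Big|\sum_vx_v\chi_v\Big|^2\leqslant2\sum_vx_v^2\qquad\hbox{whenever all }x_v\geqslant0.
\label{eqn8}
\end{equation}

Define
\[\tilde\sigma_v=\chi_v+K\sum_{w\sim v}m_w\chi_w,\qquad\sigma_v=\tilde\sigma_v/|\tilde\sigma_v|.\]
Then $1\leqslant|\tilde\sigma_v|^2\leqslant1+\theta$, where $\theta=2cK\varepsilon_0+K^2D<1$. Since $Kn_v\leqslant1$ for all $v$, each edge $vw$ satisfies
\[\langle\tilde\sigma_v,\tilde\sigma_w\rangle\geqslant c+K(m_v+m_w)-3q^{-3/2}.\]
Consequently,
\[\langle\sigma_v,\sigma_w\rangle\geqslant c-(3q^{-3/2}+c\theta)+\tfrac12K(m_v+m_w).\]
Using $c\leqslant q^{-1/2}$ and $1/q<400D$, we have, for all sufficiently large $q$,
\[3q^{-3/2}+c\theta\leqslant D\left\{800K\varepsilon_0+(1200+K^2)q^{-1/2}\right\}\leqslant D.\]
As $\cos(\psi+2D)\leqslant c-D$, Lemma \ref{lem6} applies with $s=\psi+2D$ and $\tau_v=35m_v$.

Here $\int\sigma\,d\nu=\sum_vx_v\chi_v$, where $0\leqslant x_v\leqslant2m_v+2Km_vn_v\leqslant4m_v$. So $\beta(\sigma)^2\leqslant32D$ by \eqref{eqn8}. Since $\Delta'\leqslant1$ on $[3/2,8/5]$, we conclude that
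\[\delta(\mu)\leqslant\Delta(\psi)+2D-35D+32D<\Delta(\psi).\]

\vskip 6pt
In the remaining two cases, we show that $\delta(\mu)\leqslant5/9-\eta$ for an absolute constant $\eta>0$. This suffices, because $\Delta(\psi)\to\Delta(\pi/2)=5/9$ as $q\to\infty$.

\vskip 6pt
$(c)$ \textit{All $m_v\leqslant t_0^2$, and $n_p>\varepsilon_0$ for some point $p$.} Take orthonormal vectors $\e_v$ in a Euclidean space. Let $\sigma_v$ be the unit vector in the direction of
\[\begin{array}{ll}
\e_v+t_0\e_p,&\hbox{if $v$ is a line through $p$;}\\
\e_v+t_0\e_l,&\hbox{if $v\ne p$ is a point and $l$ is the line joining it to $p$;}\\
\e_v,&\hbox{otherwise.}
\end{array}\]
The inner product is at least $t_0/2$ on every edge having a line through $p$ as an end, and is zero on the other edges. Apply Lemma \ref{lem6} with $s=\pi/2$, with $\tau_l=t_0/20$ for $l\ni p$, and with all other $\tau_v=0$. We have $\sum\tau_vm_v>20t_0^2$ and $\beta(\sigma)\leqslant2\sqrt D+2t_0\leqslant4t_0$. Hence $\delta(\mu)\leqslant5/9-4t_0^2$.

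\vskip 6pt
$(d)$ \textit{$m_p>t_0^2$ for some point $p$.} Let $M=\sum_{k\not\ni p}m_k$, the sum being over the lines that miss $p$.

Suppose first that $M>1/10$. Put $\hat h_v=\sin(\pi h_v/2)$, so that the map in \eqref{eqn7} is $\sigma^0=\sum_v\hat h_v\e_v$. Let $z_v$ be $1$ at $p$ and at the lines through $p$, be $0$ at the other points, and be $-L$ at the lines that miss $p$. Choose $L$ so that $\int\sum_vz_v\hat h_v\,d\nu=0$. Since $h_v\leqslant\hat h_v\leqslant2h_v$, we have $0<L\leqslant20$. For small $t>0$, define
\[\sigma_v=\frac{(\e_v,\,tz_v)}{\sqrt{1+t^2z_v^2}}\in\O(G)\times\R.\]
The inner product is $t^2/(1+t^2)$ on the edges at $p$, and zero on all other edges. In particular, every $s_{vw}$ is $\pi/2-O(t^2)$. The interpolated map is therefore uniformly within $O(t^2)$ of $(\sigma^0,\,t\sum_vz_v\hat h_v)$, with an absolute implied constant. The latter map has $\beta=0$, by \eqref{eqn7} and the choice of $L$. Thus $\beta(\sigma)=O(t^2)$. Lemma \ref{lem6}, with $s=\pi/2$, $\tau_p=t^2/20$ and all other $\tau_v=0$, gives
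\[\delta(\mu)\leqslant\frac59-\frac{t_0^2t^2}{20}+O(t^4).\]
A sufficiently small absolute $t$ gives the required bound.

Suppose finally that $M\leqslant1/10$. We fold $G$ onto a book, as is done with the folding maps of \cite{HH} and \cite{BLO}. Let $r(u)\in[0,\pi]$ be the distance from $p$ to $u$. When $0<r(u)<\pi$, let $l(u)$ be the line through $p$ towards which the geodesic from $p$ to $u$ starts. Then
\[\Phi(u)=\left(\cos r(u),\ \sin r(u)\,\e_{l(u)}\right)\]
is a test map into the product of $\R$ with a spider whose axes are the lines through $p$.

Put $H=\int\cos r\,d\nu$, so that $H\leqslant0$ by \eqref{eqn6}. Since $\cos r\geqslant-\frac12-\frac\pi3\sum_{k\not\ni p}h_k$, we have $|H|\leqslant1/2+\pi/30$.

Fix a line $l\ni p$. If $l(u)=l$, then $\angle(u,l)=|r(u)-\pi/3|$. Otherwise $\angle(u,l)\leqslant r(u)+\pi/3$. If also $r(u)>2\pi/3$, then $\angle(u,l)\leqslant5\pi/3-r(u)$, because any two lines meet. Thus
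\[\cos\angle(u,l)\geqslant\tfrac12\cos r(u)\pm\tfrac{\sqrt3}2\sin r(u),\]
with the positive sign exactly when $l(u)=l$. By \eqref{eqn6} with $y=l$, and property (ii), the spider component of $\Phi$ has $\beta\leqslant|H|/\sqrt3$. Lemma \ref{lem4} now gives
\[\delta(\mu)\leqslant\frac43H^2\leqslant\frac43\left(\frac12+\frac\pi{30}\right)^2<\frac12,\]
which completes the proof.
\end{proof}

With $p$ replaced by $q$, the right side of \eqref{eqn2} equals $1-\sin^2(\pi/6)/\sin^2(\psi/2)$. Since $\psi>\pi/3$ and $x^{-1}\sin x$ is decreasing on $(0,\pi)$, this is strictly less than $\Delta(\psi)$. So \eqref{eqn2} is a strict inequality for every prime.

Moreover, the bound \eqref{eqn2} is always below $1/2$, whereas $\Delta(\psi)>1/2$ for $q\geqslant125$. Fixed-point theorems that assume $\delta<1/2$ therefore cannot be applied to $Y_p$ for any prime $p\geqslant127$.

\section{Buildings of small order and of higher dimension}

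The constant $q_0$ in Theorem \ref{thm3} is effective but very large, and we have made no attempt to reduce it. The construction in case $(a)$ works for every $q$: it gives $\delta(\mu)\leqslant\Delta(\psi)$ whenever no $W_{p,l}$ exceeds the sum of the others on the same line. This covers measures that are nearly equidistributed over the edges. We have not excluded the possibility that, in a small plane, a more concentrated measure has a larger invariant. For $p=2$, combining our lower bound with the upper bound of \cite{IN} leaves $0.059<\delta(Y_2)<0.413$.

For buildings of types $\tilde C_2$ and $\tilde G_2$ and finite order $q$, Lemma \ref{lem5} and Corollary \ref{cor2} determine $\delta$ only up to an error $O(q^{-1/2})$. In higher dimensions, Lemma \ref{lem4} has the same proof, and a spherical building can still be compared with the orthant space on the same flag complex. However, a chamber of dimension two or more need not be a uniformly rescaled right-angled simplex. The choice of the best test map then becomes a variational problem on the chamber, which we have not solved.

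\end{document}
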